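# Global stochastic flows: a sharp criterion, and Brownian motions that admit no flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for an Itô equation with locally Lipschitz coefficients to generate a global continuous flow. It involves no derivative of the drift, no second derivative of the noise and no ellipticity, and we prove matching converses. In particular, a globally Lipschitz diffusion coefficient and a locally Lipschitz drift of linear growth always generate a flow of homeomorphisms. This answers a question of Li and Scheutzow. We also show that the obstruction to a flow can lie in the diffusion itself: there is a smooth metric on $\mathbb R^d$, $d\ge2$, uniformly equivalent to the Euclidean metric, whose Brownian motion is not the one-point motion of any continuous stochastic flow. We find the exact growth of the derivative of the metric at which this becomes possible.

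## 1. Introduction

Consider the Itô equation
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t\tag{1}$$
on $\mathbb R^d$. Here $W$ is a finite or infinite sequence of independent Brownian motions, and $b,\sigma$ are locally Lipschitz. We use the Hilbert–Schmidt norm for $\sigma$, write $|\nabla\sigma(x)|$ for its local Lipschitz constant at $x$, and put $r=|x|$.

The equation has a maximal continuous local flow $\varphi_{s,t}(x)$. It is *complete* if each individual solution is almost surely global. It is *strongly complete* if, almost surely, $\varphi_{s,t}(x)$ is defined for all $s\le t$ and all $x$.

### 1.1 Known results

Globally Lipschitz equations are strongly complete [9]. Elworthy [7] showed that completeness does not imply strong completeness. Li and Scheutzow [11] gave a counterexample with bounded smooth coefficients. They asked whether (1) is strongly complete when $\sigma$ is globally Lipschitz and $b$ is locally Lipschitz of linear growth.

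The general positive results are mainly of two kinds.

**Criteria using the derivative of the drift.** These include the results of Li [10], Fang–Imkeller–Zhang [8], Cox–Hutzenthaler–Jentzen [2] and Scheutzow–Schulze [15]. For example, it suffices that $b,\sigma$ be bounded and that $|\nabla\sigma|^2$ and the one-sided Lipschitz constant of $b$ be $O(r^2)$ [15].

**Criteria using only the size of the drift.** Riedel and Scheutzow [14] treat bounded $\sigma$ with bounded higher derivatives. Li and Ying [12] allow unbounded $\sigma\in C^3$. When $\langle b,x\rangle\le C(1+r^2)$, their conditions are
$$|b|=O(r^{1+\kappa/2}),\qquad |\nabla^j\sigma|=O(r^{(1-j\kappa)/2-\epsilon})\quad(j=0,1,2),$$
for some $0\le\kappa<1/2$. For additive noise they allow tangential drift of size $r^{5/2-\epsilon}$. Singular drifts can also be treated when the noise is nondegenerate; see [13].

In the other direction, Chemnitz, Engel and Scheutzow [1] recently studied a planar rotational drift with additive noise. They found a sharp condition on the derivative of the angular velocity. Their exploding examples have drift of size at least $r^5$.

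These results do not answer the question of [11]. The counterexamples, moreover, concern particular equations. They leave open whether another equation for the same diffusion could have a global flow.

### 1.2 New results

**Theorem 1.** There is a constant $C_d$, depending only on $d$, with the following property. For $n\ge0$ let $A_n,L_n,B_n>0$ and $\beta_n\in\mathbb R$, with $L_n\ge2^{-n}A_n$. Suppose that on the shell $2^{n-1}\le|x|\le2^{n+2}$,
$$|\sigma|\le A_n,\qquad|\nabla\sigma|\le L_n,\qquad|b|\le B_n,\qquad\langle b(x),x\rangle\le\beta_n|x|.\tag{2}$$
Put
$$w_n=A_nL_n+\sqrt{A_nL_nB_n},\qquad v_n=(\beta_n+C_dw_n)^++2^{-n}A_n^2 .$$
If $\sum_n2^n/v_n=\infty$, then (1) is strongly complete. If the hypothesis also holds for $(-b,\sigma)$, then almost surely every $\varphi_{s,t}$ is a homeomorphism of $\mathbb R^d$.

For $\beta_n\ge0$, the hypothesis is the dyadic form of the Osgood condition
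$$\int^\infty\frac{dr}{\beta+AL+\sqrt{ALB}}=\infty .\tag{3}$$

**Corollary 2 (the Li–Scheutzow problem).** Suppose that $|\sigma(0)|+\operatorname{Lip}\sigma\le K$, and that $b$ is locally Lipschitz with $|b(x)|\le K(1+|x|)$. Then (1) generates a global flow of homeomorphisms. For all $p,T,R\ge1$,
$$\mathbf E\sup_{|x|\le R}\ \sup_{t\le T}|\varphi_{0,t}(x)|^p\le C(d,p,T,K)\,R^p .$$

The term $\beta$ in (3) is already needed for ordinary differential equations. The next theorem shows that the other two terms are also exactly right.

Call $F:[0,\infty)\to(0,\infty)$ *regular* if it is smooth, is constant near $0$, and satisfies $r|F'(r)|\le CF(r)$.

A *continuous realization* of a diffusion generator $\mathcal L$ is an almost surely continuous random field $(t,x)\mapsto\varphi_t(x)$ on a filtered probability space, with the following property: each $\varphi_\cdot(x)$ starts at $x$ and solves the martingale problem for $\mathcal L$ in this common filtration. Every strongly complete equation with generator $\mathcal L$ gives one, whatever its noise. The definition requires neither independent increments nor injectivity.

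**Theorem 3.** Let $A,L,B$ be regular, with $rL(r)\ge A(r)$ for $r\ge1$.

(a) Suppose $\int^\infty dr/(AL)<\infty$. Then there is a smooth function $a$ on $\mathbb R^2$ with
$$\kappa A(|x|)\le a(x)\le A(|x|),\qquad|\nabla a(x)|\le CL(|x|),$$
where $\kappa>0$ is an absolute constant, such that $\frac12a^2\Delta$ has no continuous realization. The equation $dX=a(X)\,dW$, with $W$ a planar Brownian motion, is complete but not strongly complete.

(b) Suppose $B\ge AL$ for $r\geq1$ and $\int^\infty dr/\sqrt{ALB}<\infty$. Then there is a smooth equation on $\mathbb R^2$ which is complete but not strongly complete, and satisfies
$$|\sigma|\le CA(|x|),\quad|\nabla\sigma|\le CL(|x|),\quad|b|\le CB(|x|),\quad\langle b(x),x\rangle=0 .$$
If $A\equiv1$ and $L(r)=1/r$ for $r\ge1$, one can take $\sigma=\mathrm{Id}$.

**Corollary 4.** Let $\gamma\ge\alpha-1$. Consider the equations with
$$|\sigma|=O(r^\alpha),\quad|\nabla\sigma|=O(r^\gamma),\quad|b|=O(r^\mu),\quad\langle b,x\rangle\le C(1+r^2).$$
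They are all strongly complete, in all dimensions, if and only if
$$\alpha+\gamma\le1\qquad\text{and}\qquad\alpha+\gamma+\mu\le2 .$$

*Proof.* If both inequalities hold, Theorem 1 applies with $v_n=O(2^n)$. If the first fails, use Theorem 3(a). If only the second fails, then $\mu>1\ge\alpha+\gamma$, and Theorem 3(b) applies. ∎

The Li–Scheutzow problem is the case $(\alpha,\gamma,\mu)=(1,0,1)$, where both inequalities are equalities. Our theorems also locate the logarithmic corrections. For example, take additive noise and $\langle b,x\rangle\le C(1+r^2)$. Then $|b|=O(r^3\log^2r)$ implies strong completeness, while $|b|=O(r^3\log^{2+\epsilon}r)$ does not. This closes the gap between $r^{5/2}$ and $r^5$ described above.

**Theorem 5.** Let $d\ge2$ and let $L$ be regular and nondecreasing. Consider the smooth metrics $g$ on $\mathbb R^d$ which satisfy, for some $C$,
$$C^{-1}\mathrm{Id}\le g\le C\,\mathrm{Id},\qquad|\nabla g(x)|\le CL(|x|).$$

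- If $\int^\infty dr/L=\infty$, Brownian motion for each such metric is the one-point motion of a global stochastic flow of homeomorphisms.
- If $\int^\infty dr/L<\infty$, there is such a metric, geodesically and stochastically complete, for which $\frac12\Delta_g$ has no continuous realization. In particular, no stochastic differential equation for its Brownian motion is strongly complete.

Sharpness here refers to classes defined by growth bounds. An individual equation violating (3) may still be strongly complete, for instance because its drift is monotone.

**Methods.** The main estimate, Lemma 6, compares the flow with the driftless flow on all dyadic time scales. It is in the spirit of Davie's arguments [5, 6] and the sewing lemma. We globalize it by counting itineraries through a lattice; related covering arguments appear in [1, 4]. For the converses we repeatedly switch to a leading point of a connected set. That idea comes from Cranston, Scheutzow and Steinsaltz [3, 16] and is also used in [1]. The traps of Section 6 make it work for every coupling of the trajectories.

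## 2. Standard facts

Filtrations satisfy the usual conditions, and $\mathbb B(x,\rho)$ denotes an open ball.

For globally Lipschitz coefficients, (1) has a version $\varphi_{s,t}(x)$ which is almost surely jointly continuous, consists of homeomorphisms, and satisfies $\varphi_{u,t}\circ\varphi_{s,u}=\varphi_{s,t}$ for all $s\le u\le t$ [9, Theorem 4.5.1]. We use two consequences.

*Restarting.* If $S$ is a finite stopping time, then $(\varphi_{S+s,S+t})$ is independent of $\mathcal F_S$ and has the law of $(\varphi_{s,t})$. This follows by approximating $S$ from above by discrete stopping times.

*Locality.* Suppose two globally Lipschitz equations agree on an open set $U$. Then, almost surely, every trajectory segment of one that lies in $U$ is a trajectory segment of the other. For rational initial data this is pathwise uniqueness, and continuity gives the rest. The maximal flow of a locally Lipschitz equation is obtained by patching cut-off equations in this way.

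We will carry one extra stochastic integral along the flow. Let $f$ be a Lipschitz matrix field with $d+1$ rows, the first $d$ of which form $\sigma$. For Lipschitz $b$, put
$$I_{s,t}(x)=\int_s^tf(\varphi_{s,u}(x))\,dW_u .$$
Apply the facts above to (1) augmented by $dY=f(X)\,dW$. They show that $I$ has a jointly continuous version, that restarting and locality apply to it, and that
$$I_{s,t}(x)=I_{s,u}(x)+I_{u,t}(\varphi_{s,u}(x))\qquad\text{for all }s\le u\le t\text{ and all }x.\tag{4}$$

## 3. Estimates independent of the derivative of the drift

**Lemma 6.** Let $b,f$ be Lipschitz and vanish outside $\mathbb B(0,3)$. Suppose that $\operatorname{Lip}f\le2$, $0<h\le1$ and $|b|\le1/h$. Then
$$\mathbf E\sup_x\sup_{t\le h}|I_{0,t}(x)|\le K_d\sqrt h ,$$
where $K_d\ge1$ depends only on $d$.

*Proof.* Fix $p=4d+9$. Constants $C$ depend only on $d$. Constants $C'$ may also depend on $b$ and $h$.

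Let $\psi$ and $J$ be the flow and the integral obtained by replacing $b$ by $0$, and put $Q=I-J$. The fields $I,J,Q$ vanish for $|x|\ge3$. Let $\mathcal D_k$ be the partition of $[0,h]$ into $2^k$ equal intervals.

*Step 1: the driftless integral.* The Burkholder and Gronwall inequalities give
$$\|J_{s,t}(x)-J_{s,t}(y)\|_p\le C|x-y|(t-s)^{1/2}.$$
Write $[\,\cdot\,]$ for the $3/4$-Hölder seminorm in $x$. By Kolmogorov's criterion, $\|[J_{s,t}]\|_p\le C(t-s)^{1/2}$. Hence
$$\Xi:=h^{-1/2}\sup_{k\ge0}\ 2^{3k/8}\max_{[s,t]\in\mathcal D_k}[J_{s,t}]$$
satisfies
$$\mathbf E\,\Xi^p\le C\sum_k2^k2^{-kp/8}\le C.\tag{5}$$

*Step 2: a qualitative bound.* Put
$$q_k=2^k\max_{[s,t]\in\mathcal D_k}\sup_x|Q_{s,t}(x)|.$$
We claim that $q_k\to0$ almost surely. The same inequalities give $\|\varphi_{s,u}(x)-\psi_{s,u}(x)\|_p\le C'(u-s)$ and
$$\|Q_{s,t}(x)\|_p\le C'(t-s)^{3/2},\qquad\|Q_{s,t}(x)-Q_{s,t}(y)\|_p\le C'|x-y|(t-s)^{1/2}.$$
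Interpolating with weights $3/4$ and $1/4$, we get
$$\|Q_{s,t}(x)-Q_{s,t}(y)\|_p\le C'|x-y|^{1/4}(t-s)^{5/4}.$$
Since $p>4d$, Kolmogorov's criterion gives $\|\sup_x|Q_{s,t}(x)|\|_p\le C'(t-s)^{5/4}$. Thus $\mathbf E\,q_k^p\le C'2^{k}2^{-kp/4}$, which is summable. This proves the claim. In particular $q:=\sup_kq_k<\infty$ almost surely.

*Step 3: a bound free of $C'$.* Let $[s,t]\in\mathcal D_{k-1}$ have midpoint $u$. By (4) for $I$ and $J$,
$$Q_{s,t}(x)=Q_{s,u}(x)+Q_{u,t}(\varphi_{s,u}x)+J_{u,t}(\varphi_{s,u}x)-J_{u,t}(\psi_{s,u}x).$$
Since $|b|\le1/h$ and $f$ contains the rows of $\sigma$,
$$|\varphi_{s,u}x-\psi_{s,u}x|\le2^{-k}+|Q_{s,u}(x)|\le2^{-k}(1+q_k).$$
As $3/8+3/4=9/8$, it follows that
$$q_{k-1}\le q_k+\sqrt h\,\Xi\,2^{-k/8}(1+q)^{3/4}.$$
Sum this inequality and use $q_k\to0$ to obtain
$$q\le C\sqrt h\,\Xi\,(1+q)^{3/4}.$$
Because $q$ is finite and $h\le1$, this gives $(1+q)^{1/4}\le1+C\Xi$. Therefore
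$$q\le C\sqrt h\,\Xi\,(1+C\Xi)^3.\tag{6}$$

*Step 4.* For $[s,t]\in\mathcal D_k$ we have
$$\sup_x|I_{s,t}(x)|\le2^{-k}q+C\sqrt h\,\Xi\,2^{-3k/8}.$$
If $t/h$ is dyadic, then $[0,t]$ is a union of consecutive intervals with at most one from each $\mathcal D_k$. By (4) and continuity,
$$\sup_x\sup_{t\le h}|I_{0,t}(x)|\le2q+C\sqrt h\,\Xi .$$
Now apply (5) and (6). ∎

**Proposition 7.** Let $b,f$ be Lipschitz and vanish outside $\mathbb B(0,R)$. Suppose that $|f|\le A$, $\operatorname{Lip}f\le L$, $|b|\le B$ and $0<A\le LR$. Put $w=AL+\sqrt{ALB}$. For each $\varepsilon\in(0,1)$ there is $c=c(d,\varepsilon)>0$ such that
$$\mathbf P\Big(\sup_x\sup_{t\le cR/w}|I_{0,t}(x)|>\varepsilon R\Big)\le\varepsilon^{Rw/A^2}.$$

*Proof.* Replace $X_t$ by $(L/A)X_{t/L^2}$ and rescale $I$ in the same way. This replaces $(A,L,B,R)$ by $(1,1,B/(AL),RL/A)$ and preserves the statement. So assume $A=L=1$, $R\ge1$ and $w=1+\sqrt B$.

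For a number $\eta\in(0,1)$ to be chosen, put
$$\lambda=\frac{\varepsilon}{4\sqrt{1+B}},\qquad h=\Big(\frac{\eta\lambda}{K_d}\Big)^2,\qquad n=2\big\lceil R\sqrt{1+B}\,\big\rceil .$$
Then
$$\lambda+Bh\le\tfrac12,\qquad n\lambda\le\varepsilon R,\qquad n\ge Rw,\qquad\frac{nh}2\ge\frac{\eta^2\varepsilon^2}{16K_d^2}\,\frac Rw .\tag{7}$$

Every point lies within $1/2$ of the lattice $\Lambda=d^{-1/2}\mathbb Z^d$. For $z\in\Lambda$, let $\chi_z$ be a $1$-Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $\mathbb B(z,2)$ and to $0$ outside $\mathbb B(z,3)$. Let $I^z$ be the integral associated with $(\chi_zb,\chi_zf)$. For a finite stopping time $S$, define
$$T(S,z)=(S+h)\wedge\inf\{t\ge S:\sup_x|I^z_{S,t}(x)|\ge\lambda\}.$$
By Lemma 6 and restarting,
$$\mathbf P(T(S,z)<S+h\mid\mathcal F_S)\le\eta .\tag{8}$$

Consider a trajectory of the cut-off equation that is within $1/2$ of $z$ at time $S$. During $[S,T(S,z)]$ it moves by at most $\lambda+Bh\le1/2$. By locality it is also a trajectory of the original equation on this interval, and its integral $I$ changes by at most $\lambda$.

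An *itinerary* is a sequence $(z_1,\dots,z_n)$ in $\Lambda$ with $|z_1|\le R+1$ and $|z_{j+1}-z_j|\le2$. Since $n\ge R$, there are at most $D^n$ itineraries, where $D=D(d)\ge1$. For each itinerary set $S_0=0$ and $S_j=T(S_{j-1},z_j)$.

If $S_n<nh/2$, at least $n/2$ of the steps are shorter than $h$. By (8), this has probability at most $2^n\eta^{n/2}$. Choose $\eta=(\varepsilon/2D)^2$. Then, outside an event of probability $\varepsilon^n$, every itinerary has $S_n\ge nh/2$.

Fix an outcome outside that event and a point $x\in\mathbb B(0,R)$. Choose $z_j$ successively as a nearest lattice point to $\varphi_{0,S_{j-1}}(x)$. This produces an itinerary. By (4), $|I_{0,t}(x)|\le n\lambda$ for all $t\le S_n$. For $|x|\ge R$ the integral vanishes. The proposition now follows from (7). ∎

## 4. Proofs of Theorem 1 and Corollary 2

An *outward crossing at radius $R$* is a trajectory segment in $\{R\le|x|\le2R\}$ which starts on the inner sphere and ends on the outer sphere. Inward crossings are defined in the same way.

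**Lemma 8.** Let $0<\varepsilon\le1/32$. There are $C_\varepsilon,c_\varepsilon>0$, depending only on $d$ and $\varepsilon$, with the following property. Suppose the bounds (2) hold on $\{R/2\le|x|\le4R\}$ with constants $A,L,B,\beta$, where $L\ge A/R$. Put
$$w=AL+\sqrt{ALB},\qquad v=(\beta+C_\varepsilon w)^++A^2/R,\qquad\tau=c_\varepsilon R/v .$$
Then for each finite stopping time $S$ there is a stopping time $S'\in[S,S+\tau]$ such that
$$\mathbf P(S'<S+\tau\mid\mathcal F_S)\le2\varepsilon$$
and no outward crossing at radius $R$ takes place during $[S,S']$. If (2) holds for $-b$ instead of $b$, the same is true for inward crossings.

*Proof.* Let $\chi$ be a $4/R$-Lipschitz cutoff, equal to $1$ on $\{3R/4\le|x|\le3R\}$ and to $0$ outside $\{R/2<|x|<4R\}$. Consider the equation with coefficients $(\chi b,\chi\sigma)$. Form $f$ by adding the row $\chi\,x^{\mathsf T}\sigma/|x|$ to $\chi\sigma$, and let $N_{s,t}(x)$ be the last component of $I_{s,t}(x)$. Thus $N$ is the martingale part of the modulus of the solution. We have $|f|\le2A$ and $\operatorname{Lip}f\le12L$.

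Put $y=Rw/A^2\ge1$. Apply Proposition 7 with $(4R,2A,12L,B)$ in place of $(R,A,L,B)$. It gives $c_1=c_1(d,\varepsilon)$ such that, with $t_*=c_1R/w$,
$$\mathbf P\Big(\sup_x\sup_{t\le t_*}|N_{0,t}(x)|>R/8\Big)\le\varepsilon^y .$$
The cut-off flow is onto. So, off this event, (4) gives $|N_{s,t}(x)|\le R/4$ for all $x$ and all $s\le t\le t_*$.

Apply this to $\lceil y\rceil$ consecutive intervals of length $t_*$ starting at $S$. Since $(y+1)\varepsilon^y\le2\varepsilon$, with conditional probability at least $1-2\varepsilon$ we have
$$|N_{s,t}(x)|\le\frac R2+\frac{w(t-s)}{4c_1}\qquad\text{for all }x\text{ and }S\le s\le t\le S+yt_* .\tag{9}$$

Set $C_\varepsilon=1+1/(4c_1)$ and $c_\varepsilon=\min(c_1,1/8)$. Then $\tau\le c_1R^2/A^2=yt_*$. Let $S'$ be the minimum of $S+\tau$ and the first time $t\ge S$ at which
$$\sup_x\sup_{s\in[S,t]}\Big(|N_{s,t}(x)|-\frac{w(t-s)}{4c_1}\Big)\ge\frac{3R}4 .$$
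The left side is continuous and adapted, so $S'$ is a stopping time. The probability bound follows from (9).

Itô's formula for the modulus holds simultaneously for all trajectory segments in $\{R\le|x|\le2R\}$, by continuity and locality. Its second-order term lies between $0$ and $A^2/R\le w$. For any such segment with $S\le s\le t\le S'$, we therefore have
$$|X_t|-|X_s|\le\tfrac34R+(\beta+C_\varepsilon w)(t-s)\le\tfrac78R .$$
This excludes an outward crossing. If (2) holds for $-b$, the same bound holds for $|X_s|-|X_t|$. ∎

**Proof of Theorem 1.** Take $\varepsilon=1/32$, and let $C_d$ be the corresponding constant $C_\varepsilon$. Put $\tau_n=c_\varepsilon2^n/v_n$, so that $\sum\tau_n=\infty$.

Fix a rational $s\ge0$ and an integer $m\ge0$. Put $S_m=s$, and obtain $S_{n+1}$ from $S_n$ by Lemma 8 with $R=2^n$. By induction, every trajectory with $|X_s|\le2^m$ stays in $\{|x|\le2^n\}$ until time $S_n$. Moreover,
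$$\mathbf E\,e^{-(S_n-s)}\le\prod_{j=m}^{n-1}\frac{1+e^{-\tau_j}}2\longrightarrow0.\tag{10}$$
Thus $S_n\to\infty$ almost surely, and no trajectory started at a rational time explodes. Any trajectory survives until some rational time, so the flow property gives strong completeness.

Now suppose the hypothesis also holds for $-b$. Start at time $0$ and apply the inward version of Lemma 8 successively at radii $2^{n-1},\dots,2^m$. This gives a stopping time before which no trajectory started in $\{|x|\ge2^n\}$ enters $\{|x|<2^m\}$. As in (10), this time tends to infinity in probability as $n\to\infty$. Hence, almost surely, for every $T$,
$$\inf_{t\le T}|\varphi_{0,t}(x)|\to\infty\qquad\text{as }|x|\to\infty .$$
So each $\varphi_{0,t}$ is proper. It is continuous, and it is injective by locality. Its image is closed by properness and open by invariance of domain, so it is a homeomorphism of $\mathbb R^d$. Finally, $\varphi_{s,t}=\varphi_{0,t}\circ\varphi_{0,s}^{-1}$. ∎

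**Proof of Corollary 2.** For both $b$ and $-b$ we may take $A_n=B_n=\beta_n=5K2^n$ and $L_n=5K$. Theorem 1 gives the flow of homeomorphisms.

For the moments, construct the times $S_n$ as above, with $s=0$ and with $\varepsilon$ so small that $4\varepsilon\le2^{-p-3}$. The time $\tau$ of Lemma 8 does not depend on $n$. Put
$$M=\sup_{|x|\le2^m}\sup_{t\le T}|\varphi_{0,t}(x)|.$$
If $M>2^{m+j}$, then $S_{m+j}<T$, so at most $T/\tau$ of the first $j$ steps have full length. Therefore
$$\mathbf P(M>2^{m+j})\le2^j(2\varepsilon)^{j-T/\tau}\le C\,2^{-(p+3)j}.$$
This gives $\mathbf EM^p\le C2^{mp}$. ∎

## 5. A chasing lemma

In this section $\mathcal L=\frac12a^2\Delta+\omega\,\partial_\theta$ is a smooth generator on $\mathbb R^2$, with $a>0$ and $\theta$ the polar angle. The modulus of the diffusion is a local submartingale.

Suppose we are given a continuous realization of $\mathcal L$ and an enumerated countable family of its trajectories, called *particles*. A particle chosen $\mathcal F_T$-measurably at a finite stopping time $T$ solves the martingale problem after $T$, because there are only countably many choices.

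Fix positive continuous functions $\delta$ and $v$. A *round* is a stochastic interval $[T,T']$, bounded by stopping times, of the following kind.

- It starts with an $\mathcal F_T$-measurably chosen particle $Z$, the *leader*, at radius $r=|Z_T|\ge2$.
- At one stopping time during the round we may call for a *challenger*. To do so we specify an open set $V$ which separates the current position of the leader from the disc $\{|x|\le r/2\}$. The challenger $Z'$ is the first particle lying in $V$.
- If no particle lies in $V$, the round is *aborted* and ends.
- The round is *won* if it is aborted, or if $|Z'_{T'}|\ge|Z_{T'}|+\delta(r)$.

We will construct rounds satisfying
$$\sup_{T\le t\le T'}\big||Z_t|-r\big|\le C_0\delta(r),\qquad\mathbf P(\text{won}\mid\mathcal F_T)\ge c_0,\qquad\mathbf E[T'-T\mid\mathcal F_T]\le C_1\frac{\delta(r)}{v(r)}.\tag{11}$$

**Lemma 9.** Let $v$ be regular with $\int^\infty dr/v<\infty$, and let $c_0,C_0>0$. There is $\varepsilon_0=\varepsilon_0(v,c_0,C_0)>0$ with the following property. Suppose that $\delta(r)\le\varepsilon_0r$ for $r\ge2$. Suppose also that, for some $C_1<\infty$, a round satisfying (11) can be constructed for every realization, family of particles, starting time and leader. Then $\mathcal L$ has no continuous realization.

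*Proof.* Put $u(r)=\int_r^\infty ds/v(s)$ and $u(\infty)=0$. Since $v$ is regular, we can choose $\varepsilon_0$ so that
$$u(r+\delta(r)\xi)\le u(r)-\frac{\delta(r)}{v(r)}\Big(\xi-\frac{c_0}2\Big)\qquad\text{for }r\ge2,\ |\xi|\le C_0+1.\tag{12}$$

Suppose $\varphi$ is a continuous realization. Choose $r_*\ge2$ such that the event
$$G=\Big\{\sup_{t\le1}|\varphi_t(0)|\le r_*/2\Big\}$$
has probability at least $3/4$. Let $r_0>r_*$ be an integer. Take as particles the trajectories from the rational points of the segment $\Sigma=[0,r_0]\times\{0\}$.

Play successive rounds $[T_k,T_{k+1}]$, starting at $T_0=0$ with the leader from $(r_0,0)$. After a won round that was not aborted, the challenger becomes the leader. Otherwise keep the old leader. Let $R_k$ be the modulus of the leader at time $T_k$, except that we put $R_k=\infty$ after an aborted round. Stop at
$$\nu=\inf\{k:R_k<r_*\text{ or }R_k=\infty\}.$$

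For $k<\nu$, let $Z$ be the leader during round $k$ and put
$$\xi_k=\frac{|Z_{T_{k+1}}|-R_k}{\delta(R_k)}+\mathbf 1_{\{\text{round }k\text{ is won}\}}.$$
Then $|\xi_k|\le C_0+1$ and $R_{k+1}\ge R_k+\delta(R_k)\xi_k$. Optional stopping and (11) give $\mathbf E[\xi_k\mid\mathcal F_{T_k}]\ge c_0$. By (12),
$$u(R_{k\wedge\nu})+\frac{c_0}2\sum_{j<k\wedge\nu}\frac{\delta(R_j)}{v(R_j)}$$
is a nonnegative supermartingale. Hence $\sum_{j<\nu}\delta(R_j)/v(R_j)<\infty$ almost surely. Writing $T_\infty=\lim T_k$, we also get
$$\mathbf P(\nu<\infty,\ R_\nu<r_*)\le\frac{u(r_0)}{u(r_*)},\qquad\mathbf E\,T_\nu\le\frac{2C_1}{c_0}u(r_0).$$
Take $r_0$ large. Then, with positive probability, $G$ holds, $T_\nu\le1$, and no $R_k$ is below $r_*$.

On this event no round is aborted. Indeed, when a challenger is called for at time $t$, the path $\varphi_t(\Sigma)$ joins the disc $\{|x|\le r_*/2\}$ to the leader. It therefore meets $V$. Since $V$ is open, it contains a particle.

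Thus $\nu=\infty$ on this event. Convergence of $\sum\delta(R_j)/v(R_j)$ then forces $R_j\to\infty$. So $\varphi$ is unbounded on the compact set $[0,1]\times\Sigma$, a contradiction. ∎

In both applications, $c_0$ and $C_0$ will be independent of a small parameter $\varepsilon$, and $\delta(r)\le\varepsilon r$. The constant $C_1$ may depend on $\varepsilon$.

## 6. Traps: proofs of Theorems 3(a) and 5

We scatter small discs in which the diffusion is slow. While the leader is in such a disc, a challenger outside it has a fixed chance of overtaking. This uses only the two marginal laws.

### The coefficient

Put $v=AL$ and $\delta=\varepsilon A/L$, so that $\delta(r)\le\varepsilon r$ for $r\ge1$. Take $\varepsilon<1/200$ so small that $A$, $L$ and $\delta$ vary by a factor of at most $1.01$ on each interval $[r-100\delta(r),\,r+100\delta(r)]$, $r\ge1$.

Write $\delta_p=\delta(|p|)$. Choose a maximal set $P\subset\{|p|\ge2\}$ for which the discs $\mathbb B(p,5\delta_p)$ are disjoint. This family of discs is locally finite. By maximality and the slow variation of $\delta$, every $z$ with $|z|\ge2$ satisfies $|z-p|\le11\delta_p$ for some $p\in P$.

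Let $\chi:\mathbb R^2\to[0,1]$ be smooth, equal to $1$ on $\mathbb B(0,1)$ and supported in $\mathbb B(0,2)$. For a constant $\kappa\in(0,1)$ chosen below, define
$$a(x)=A(|x|)\Big(1-(1-\kappa)\sum_{p\in P}\chi\Big(\frac{x-p}{\delta_p}\Big)\Big).$$
Then $\kappa A\le a\le A$. Also $|\nabla a|\le CL$, because $A/r\le L$ for $r\ge1$ and $A/\delta=L/\varepsilon$.

The diffusion with generator $\frac12a^2\Delta$ is a time change of planar Brownian motion. By recurrence, it does not explode.

### A round

Let the leader start at $z$, with $r=|z|\ge2$. Choose $p\in P$ measurably with $|z-p|\le11\delta_p$. Write $\ell=\delta_p$ and $A_p=A(|p|)$.

*Stage 1.* Wait until the leader enters the closed disc of radius $\ell/2$ about $p$, or leaves $\mathbb B(p,22\ell)$. In the second case the round ends. Since $\log|Z-p|$ is a local martingale, the first case has probability at least $\log2/\log44$.

*Stage 2.* In the first case, call for a challenger in
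$$V=\{5\ell/2<|x-p|<7\ell/2\}.$$
This set separates the leader from $\{|x|\le r/2\}$. Suppose the round is not aborted. Probabilities below are conditional on the past at the start of this stage.

Let $\zeta$ be the time the challenger takes to leave the annulus $\{2\ell<|x-p|<4\ell\}$. End the round when that happens or when the leader leaves $\mathbb B(p,\ell)$, whichever comes first.

On the annulus, $a\ge A_p/2$. Since $|Z'-p|^2-2\int a(Z')^2\,dt$ is a local martingale,
$$\mathbf E\zeta\le32\,\ell^2/A_p^2 .$$
The challenger's exit point has the same distribution as for planar Brownian motion. So there is an absolute constant $p_0>0$ such that, with probability at least $p_0$, the exit point $x$ satisfies $\langle x-p,p/|p|\rangle\ge3\ell$. In that case $|x|\ge|p|+3\ell$.

On $\mathbb B(p,\ell)$ we have $a\le2\kappa A_p$. The mean square displacement of the leader during Stage 2 is therefore at most
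$$8\kappa^2A_p^2\,\mathbf E\zeta\le256\,\kappa^2\ell^2 .$$
To leave $\mathbb B(p,\ell)$ the leader must move by at least $\ell/2$. This has probability at most $1024\kappa^2$.

Fix $\kappa$ with $1024\kappa^2\le p_0/2$. Then, however the two particles are coupled, with probability at least $p_0/2$ the round ends with
$$|Z'|\ge|p|+3\ell\ge|Z|+2\ell\ge|Z|+\delta(r).$$

Throughout the round the leader stays within $22\ell$ of $p$, where $a\ge\kappa A_p/2$. The expected duration of the round is thus at most a constant times
$$\ell^2/A_p^2\le2\,\delta(r)^2/A(r)^2=2\varepsilon\,\delta(r)/v(r).$$
Hence (11) holds with $C_0=34$ and $c_0=(p_0/2)\log2/\log44$. For $\varepsilon$ small, Lemma 9 proves Theorem 3(a). ∎

### Proof of Theorem 5

Brownian motion for $g$ solves (1) with
$$\sigma=g^{-1/2},\qquad b^i=\tfrac12(\det g)^{-1/2}\sum_j\partial_j\big((\det g)^{1/2}g^{ij}\big).$$
Here $\sigma$ is bounded and $|\nabla\sigma|+|b|\le CL(|x|)$. So for both $b$ and $-b$ we can arrange $v_n\le CL(2^n)$. If $\int^\infty dr/L=\infty$, Theorem 1 gives a flow of homeomorphisms.

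Suppose the integral is finite. After multiplying $L$ by a constant, we may apply Theorem 3(a) with $A\equiv1$. With the resulting function $a$, set
$$g=a(x_1,x_2)^{-2}(dx_1^2+dx_2^2)+dx_3^2+\dots+dx_d^2 .$$
This metric satisfies the required bounds, because $L$ is nondecreasing. It is geodesically complete.

Its Brownian motion is the product of the diffusion generated by $\frac12a^2\Delta$ and a Euclidean Brownian motion, so it does not explode. Suppose $\frac12\Delta_g$ had a continuous realization. Restricting it to initial points in $\mathbb R^2\times\{0\}$ and projecting to the first two coordinates would give a continuous realization of $\frac12a^2\Delta$. This contradicts Theorem 3(a). ∎

## 7. Shear: proof of Theorem 3(b)

### The coefficients

Put
$$v=\sqrt{ALB},\qquad h=\frac{\varepsilon^2A}{LB},\qquad\delta=A\sqrt h .$$
Since $B\ge AL$, for $r\ge1$ we have
$$L^2h\le\varepsilon^2,\qquad\delta\le\varepsilon r,\qquad h=\varepsilon\,\delta/v .\tag{13}$$

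Choose smooth functions $\chi_n\ge0$ on $[0,\infty)$ with $\sum_{n\ge0}\chi_n^2=1$ and $r|\chi_n'|\le C$. Take $\chi_0$ supported in $[0,2)$, and $\chi_n$ supported in $(2^{n-1},2^{n+1})$ for $n\ge1$.

Put $k_0=1$ and $k_n=\lceil2^nL(2^n)/A(2^n)\rceil$ for $n\ge1$. By regularity there is $\Gamma\ge1$ such that
$$\Gamma^{-1}\le\frac{k_nA(r)}{rL(r)}\le\Gamma\qquad\text{whenever }r\ge1\text{ and }\chi_n(r)>0.\tag{14}$$
In the additive case, where $A\equiv1$ and $L=1/r$ for $r\ge1$, use instead the single function $\chi_0\equiv1$ with $k_0=1$. Then (14) still holds.

Set $M=400\sqrt\Gamma$. Let $\omega$ be smooth and zero near $0$, and for $r\ge1$ let
$$\omega(r)=\frac{B(r)}{\varepsilon^2r}\sin\Theta(r),\qquad\Theta(r)=\int_1^r\frac{ds}{M\delta(s)} .$$

Take two independent planar Brownian motions. Let $W^{[n]}$ be the first when $n$ is even and the second when $n$ is odd. In complex notation, with $Z=\rho e^{i\theta}$, consider
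$$dZ=i\omega(\rho)Z\,dt+A(\rho)\sum_n\chi_n(\rho)\,e^{i(1-k_n)\theta}\,dW^{[n]}.\tag{15}$$
The coefficients are smooth and, by (14), satisfy the bounds in the theorem. In the additive case $\sigma=\mathrm{Id}$.

Functions $\chi_n$ with distinct indices of the same parity have disjoint supports. The generator is therefore $\frac12A^2\Delta+\omega\,\partial_\theta$. In polar coordinates,
$$d\rho=A(\rho)\sum_n\chi_n(\rho)\operatorname{Re}\big(e^{-ik_n\theta}dW^{[n]}\big)+\frac{A(\rho)^2}{2\rho}\,dt,\qquad d\theta=\omega(\rho)\,dt+dm,\tag{16}$$
where $m$ is a local martingale with $d\langle m\rangle=A(\rho)^2\rho^{-2}dt$. The modulus is a time change of the recurrent two-dimensional Bessel process, so (15) is complete.

Suppose (15) is strongly complete. We construct rounds for its flow. The proof of Lemma 9 uses rounds only for the realization under consideration, so this will give a contradiction.

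### A round

Measure time from the start of the round, and condition on the past. Let the leader start at radius $r\ge2$. From now on, $A,L,B,h,\delta$ without arguments denote their values at $r$.

Choose $n$ with $\chi_n(r)^2\ge1/2$. Put $k=k_n$ and $\Omega=B/(\varepsilon^2r)$. By (14),
$$\Gamma^{-1}\le k\Omega h\le\Gamma.\tag{17}$$

We will choose $C_0\ge20M$ depending only on $\Gamma$, and then take $\varepsilon$ small. Call $[r-C_0\delta,\,r+C_0\delta]$ the *window*. On the window, each regular function in use equals its value at $r$ times $1+o(1)$ as $\varepsilon\to0$, uniformly in $r$. For small $\varepsilon$, we also have $\chi_n\ge1/2$ there.

On $[r-8M\delta,\,r-M\delta]$ the function $\Theta$ increases by more than $2\pi$. We can therefore choose $r'$ in this interval with
$$|\sin\Theta(r)-\sin\Theta(r')|\ge1 .$$
Call at once for a challenger in $V=\{x:||x|-r'|<\delta\}$. Suppose the round is not aborted.

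Let $(\rho,\theta)$ and $(\rho',\theta')$ be continuous polar coordinates of the leader and the challenger. Put $\Phi=k(\theta-\theta')$. Let $\zeta$ be the minimum of $21\Gamma h$ and the first time that $\rho$ or $\rho'$ reaches an end of the window. End the round at $\zeta$, or earlier if $\rho'-\rho$ reaches $\delta$.

The first and third conditions in (11) hold by construction and (13). It remains to bound from below the probability that $\rho'-\rho$ reaches $\delta$ by time $\zeta$.

*Step 1: fluctuations.* Until $\zeta$, each of $\rho,\rho'$ has quadratic variation at most $42\Gamma\delta^2$. Each has a nonnegative drift, whose integral is at most $21\Gamma\delta^2/r\le\delta$. By Doob's inequality, for $x\ge2$,
$$\mathbf P\Big(\sup_{t\le\zeta}\max\big(|\rho_t-\rho_0|,|\rho'_t-\rho'_0|\big)\ge x\delta\Big)\le\frac{400\,\Gamma}{x^2}.\tag{18}$$
In particular,
$$\mathbf P(\zeta<21\Gamma h)\le1600\,\Gamma/C_0^2 .\tag{19}$$

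By (13), (14) and (16), the martingale part of $\Phi$ has quadratic variation $O(\Gamma^3\varepsilon^2)$ at time $\zeta$. Let $F$ be the event that its modulus stays below $1/10$ until $\zeta$. Then $\mathbf P(F)=1-o(1)$. By (17), the drift of $\Phi$ has modulus at most $3k\Omega\le3\Gamma/h$ until $\zeta$.

*Step 2: the phases become opposite.* By (18), with probability at least $3/4$ neither radius moves by $M\delta/10$ up to time $\zeta$. On that event $\zeta=21\Gamma h$, and until then
$$|\Theta(\rho)-\Theta(r)|+|\Theta(\rho')-\Theta(r')|\le\tfrac14 .$$
So $\omega(\rho)-\omega(\rho')$ has constant sign and modulus at least $\Omega/2$. By (17), the drift of $\Phi$ accumulates at least $10$ in modulus by time $20\Gamma h$. If $F$ also holds, $\Phi$ has changed by more than $2\pi$ by that time.

Let $S$ be the minimum of $\zeta$ and the first time at which $\Phi\in\pi+2\pi\mathbb Z$. We have shown that, for small $\varepsilon$, the event
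$$E=\{S\le20\Gamma h,\ S<\zeta,\ \rho_S-\rho'_S\le9M\delta\}\in\mathcal F_S$$
has probability at least $1/2$.

*Step 3: overtaking.* Put $t_1=h/(3\Gamma)$. On $E\cap F\cap\{\zeta=21\Gamma h\}$, for $t\in[S,S+t_1]$,
$$|\Phi_t-\Phi_S|\le1+\tfrac15<\tfrac\pi2,$$
and hence $\cos\Phi_t\le0$. Keeping only the $W^{[n]}$ terms in (16), we find on this interval
$$\frac d{dt}\langle\rho'-\rho\rangle\ge A(\rho)^2\chi_n(\rho)^2+A(\rho')^2\chi_n(\rho')^2\ge\frac{A^2}4 .$$
So $\rho'-\rho$ accumulates quadratic variation at least $\delta^2/(12\Gamma)$ during $[S,S+t_1]$.

By the Dambis–Dubins–Schwarz theorem, the martingale part of $\rho'-\rho$ after $S$ is a time change of a Brownian motion $\widehat W$ independent of $\mathcal F_S$. (Enlarge the probability space if necessary.) Let $H$ be the event that $\widehat W$ reaches $10M\delta$ by time $\delta^2/(12\Gamma)$. Its probability $p_1>0$ depends only on $\Gamma$, and $\mathbf P(E\cap H)\ge p_1/2$.

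By (19), we can choose $C_0$ so that $\mathbf P(\zeta<21\Gamma h)\le p_1/8$. Then choose $\varepsilon$ so small that all the preceding estimates hold and $\mathbf P(F^c)\le p_1/8$.

With probability at least $p_1/4$, the events $E$, $H$, $F$ and $\{\zeta=21\Gamma h\}$ all occur. In that case, at some time in $[S,S+t_1]\subset[0,\zeta]$,
$$\rho'-\rho\ge-9M\delta+10M\delta-\delta\ge\delta .$$
Thus (11) holds with $c_0=p_1/4$. Since $c_0$ and $C_0$ do not depend on $\varepsilon$, we may also take $\varepsilon\le\varepsilon_0(v,c_0,C_0)$. The argument of Lemma 9 now gives a contradiction, so (15) is not strongly complete. ∎
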